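\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Profit}{\mathrm{Profit}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Short Proofs of the Limits of Optimization under Moment Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cristi, Russo, and Zhang (2026) showed how little a decision maker gains from
being told every moment of a distribution. The newsvendor and posted-pricing
problems admit no positive guarantee, the secretary problem has only its
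classical value $s_m$, and the best prophet inequality is $\Theta(1/\log m)$.
They derive these results from two families of distributions with equal
moments, the binary and $N$-way separators. We give short, self-contained
proofs of all these theorems at full strength.

The four impossibility results follow from one lemma about the classical
discrete laws with lognormal moments. Its proof is a shift of index and two uses
of Markov's inequality. The secretary bound needs no Ramsey theory.

We also prove both separator theorems as originally stated. The binary
separator follows from one product estimate and a comparison of means. The
$N$-way separator follows from rotating one digit in a product expansion.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Robust models of inventory, pricing, and online selection often describe an
unknown distribution by its moments \cite{Sca58,DY10}. It has been known since
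Stieltjes \cite{Sti94} that even the whole moment sequence may fail to determine
the distribution. Cristi, Russo, and Zhang \cite{CRZ26}, following Correa et
al.~\cite{CCLVZ26}, measured the cost of this failure in four standard decision
problems.

We ask how much work their theorems require. In \cite{CRZ26}, ten lemmas
establish the two separators. Further estimates adapt these to each application,
and the secretary bound also uses the finite Ramsey theorem.

The applications need only two kinds of control. For quantiles and the secretary
problem, one atom should carry almost all of the \emph{probability}. For pricing
and prophet inequalities, one atom should carry almost all of the \emph{mean}.
If size biasing acts on a law as a dilation, these two properties are
equivalent, and Markov's inequality proves both.

\subsection{Our Contributions and Technical Summary}

We reprove every theorem of \cite{CRZ26} and keep its theorem numbers. No result
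of that paper or of \cite{CCLVZ26} is assumed.

\paragraph{Key Constructions.}
The following three arguments are independent of one another.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item \underline{\emph{Orbit laws} (\textbf{Lemma~\ref{lem:orbit}}).}
For each $y>0$ there is a law with moments $b^{k(k-1)/2}$ such that, up to an
error $1/y+y/b$, its probability sits at $y/b$ and its mean sits at $y$. This
family replaces both separators in all four decision problems.
\item \underline{\emph{Binary separator} (\textbf{Theorem~\ref{thm:binary}}).}
We use Lagrange weights, as \cite{CRZ26} does. A single inequality justifies the
limit and bounds the tail. The bounds on the first three atoms are then read off
from the equality of the two means, with no separate estimates of their weights.
\item \underline{\emph{$N$-way separator} (\textbf{Theorem~\ref{thm:nway}}).}
In the expansion of the $k$-th moment, the $k$-th digit has no effect on the
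weight of a term. Rotating it permutes the residue classes. This replaces the
entire functions, Cauchy's formula, and roots of unity used in \cite{CRZ26}.
\end{enumerate}

\paragraph{Main Results.}
Lemma~\ref{lem:orbit} supplies all the hard instances.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \underline{\emph{Quantiles and newsvendor}
(\textbf{Corollary~\ref{cor:quantile} and Theorem~\ref{thm:news}}).}
Two linear bounds on profit defeat every randomized order. They work at every
service level in $(0,1)$.
\item \underline{\emph{Posted pricing}
(\textbf{Theorems~\ref{thm:det} and~\ref{thm:rand}}).}
One revenue inequality handles both deterministic and randomized prices.
\item \underline{\emph{Secretary} (\textbf{Theorem~\ref{thm:sec}}).}
The robust value is $s_m$ at every horizon, for independent and for i.i.d.\
values. The hard instance is a uniform distribution of unknown scale, slightly
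perturbed so that its moments are fixed.
\item \underline{\emph{Prophet inequalities}
(\textbf{Theorem~\ref{thm:prophet}}).}
The optimal ratio against the $r$-th largest value is $\Theta(1/\log m)$, and
the upper bound persists with $r$ selections. In our hard instances all
coordinates have the same moments.
\end{enumerate}

\subsection{Related Work}

\paragraph{Laws with lognormal moments.}
The orbit laws are due to Chihara \cite{Chi70} and Leipnik \cite{Lei82}. Their
description by size biasing is presented by Arratia, Goldstein, and Kochman
\cite[Section~9]{AGK19}. The authors of \cite{CRZ26} remark, without giving
details, that these laws can serve in their $N$-way applications. We add the
estimate \eqref{eq:defect}, which reduces those applications to a few lines and
also covers the ones for which they use the binary separator.

\paragraph{The separators.}
Both constructions belong to \cite{CRZ26}. Signed measures with Lagrange weights
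that annihilate polynomials are classical; see Borichev and Sodin \cite{BS98}.
Our bound on the $N$-way coefficients is the sorting argument of \cite{CRZ26} in
condensed form.

\paragraph{Pricing and prophet inequalities.}
Averaging a price lottery over geometric scales appears in Babaioff et
al.~\cite{BBDS17}. Correa et al.~\cite{CCLVZ26} proved the logarithmic bound
against the maximum. Proposition~\ref{prop:lower} is their positive result,
which we prove by the standard lottery over thresholds. For the upper bound we
keep the hidden switch point of \cite{CRZ26}, but we do not need a separate pair
of laws for each block.

\paragraph{Secretary with an unknown distribution.}
The Ramsey argument in \cite{CRZ26} is of the kind used in \cite{CDFS22}.
Samuels \cite{Sam81} and Ferguson \cite{Fer89} showed that a uniform
distribution with unknown parameters already makes numerical values useless.
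Lemma~\ref{lem:scale} is a version of their result, and we prove it in full.
Its first step, passing to ratios of observations, is the usual invariance
argument and is also used by Correa et al.~\cite{CFJ26}. Its last step is the
classical backward induction \cite{GM66}.

\subsection{Organization}

Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:framework}
proves the lemma on orbit laws and states the separators.
Sections~\ref{sec:quantile}--\ref{sec:prophet} treat the four decision problems.
Section~\ref{sec:proofs} proves the separator theorems and can be read on its
own. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

All distributions are on $[0,\infty)$ and have finite moments of every order.
We write $Q_\psi(u):=\inf\{x:\P_\psi(X\le x)\ge u\}$ for the quantile function,
$Z_{(r)}$ for the $r$-th largest of $Z_1,\dots,Z_m$, and $\log$ for the natural
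logarithm. We twice use the following geometric series bound. If $v>0$,
$y_1>0$, and $y_{h+1}\ge2y_h$ for all $h$, then
\begin{equation}\label{eq:geo}
\sum_h \frac{v}{y_h}\,\ind{v\le y_h}\le2.
\end{equation}

\subsection{Background on Moment Ambiguity}

Distributions are \emph{moment-equivalent} if their $k$-th moments coincide for
every integer $k\ge0$. A \emph{moment-based policy} is a measurable rule that
uses only the moment sequences of the inputs, the observations so far, and a
private random seed.

\subsection{Background on the Decision Problems}

\paragraph{Risk and newsvendor.}
Value-at-Risk at level $u$ is $Q_\psi(u)$, and the lower-tail average quantile
is $\frac1u\int_0^uQ_\psi(t)\,dt$. At service level $\beta$, an order $q\ge0$
earns $\Profit_\psi(q):=\E_\psi[\min\{D,q\}]-(1-\beta)q$. A randomized order is a
law $\lambda$ on $[0,\infty)$ of which we require only a finite mean.

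\paragraph{Posted prices.}
A price $v>0$ earns $\Rev_\psi(v):=v\,\P_\psi(X\ge v)$. For both profit and
revenue, an argument $\lambda$ denotes the average over a random action with law
$\lambda$, and a star denotes the supremum over actions.

\paragraph{Secretary success.}
There are $m$ labeled items with independent values. The policy is told the
moments of each. The items arrive in an independent uniformly random order,
showing their labels and values. The policy may accept one item, on arrival, and
succeeds if that item has maximum value. The \emph{robust value} is the supremum
over moment-based policies of the infimum over instances of the success
probability. The i.i.d.\ model restricts the instances to identical laws.

A \emph{record} is a value larger than all earlier ones. On distinct values in
random order, the \emph{cutoff rule} that accepts the first record from time $r$
onward succeeds with probability $\frac{r-1}{m}\sum_{t=r}^m\frac1{t-1}$, read as
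$1/m$ when $r=1$. The maximum over $r\in\{1,\dots,m\}$ is $s_m$, and
$s_m\to1/e$ \cite{GM66}.

\paragraph{Prophet inequalities.}
Independent values $Z_1,\dots,Z_m$ arrive in this order, and a policy may accept
one on arrival. Let $\rho_{m,r}$ be the supremum of the $\alpha$ for which some
moment-based policy earns at least $\alpha\,\E[Z_{(r)}]$ in expectation on every
instance.

\section{A Size-Bias Moment-Matching Framework}\label{sec:framework}

\subsection{The Orbit Construction}

Fix $b>1$. For $y>0$, let $\gamma_y$ be the distribution that gives the point
$yb^j$, for $j\in\Z$, mass proportional to $y^{-j}b^{-j(j+1)/2}$. These masses
decay faster than geometrically in both directions. So they can be normalized,
and all positive and negative moments are finite.

\begin{lemma}\label{lem:orbit}
If $X\sim\gamma_y$, then $\E[X^k]=b^{k(k-1)/2}$ for every $k\in\Z$, and
\begin{equation}\label{eq:defect}
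\delta_y:=\E\bigl[X\ind{X\ne y}\bigr]=\P(X\ne y/b)\le\frac1y+\frac yb.
\end{equation}
In particular $\E[X]=1$ and $\P(X=y)=(1-\delta_y)/y$.
\end{lemma}

\begin{proof}
Every atom $x$ satisfies $x\,\P(X=x)=\P(X=x/b)$. Summing over atoms gives
\[
\E[Xf(X)]=\E[f(bX)]\qquad\text{for all }f\ge0.
\]
With $f(x)=x^k$ this reads $\E[X^{k+1}]=b^k\,\E[X^k]$, which determines the
moments from $\E[X^0]=1$. With $f(x)=\ind{x\ne y}$ it is the equality in
\eqref{eq:defect}. Finally, $\E[X]=1$ and $\E[1/X]=b$, so Markov's inequality
gives
\[
\P(X\ne y/b)=\P(X\ge y)+\P(1/X\ge b^2/y)\le\frac1y+\frac yb.\qedhere
\]
\end{proof}

After rescaling, one moment sequence imitates any prescribed point mass.

\begin{corollary}\label{cor:point}
For $v>0$, let $\eta_v$ be the law of $\sqrt b\,X$, where
$X\sim\gamma_{v\sqrt b}$. Its $k$-th moment is $b^{k^2/2}$, whatever $v$ is, and
$\eta_v(\{v\})\ge1-(v+1/v)/\sqrt b$.
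\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:orbit} with $y=v\sqrt b$, noting that $\sqrt b\cdot y/b=v$.
\end{proof}

\subsection{The Binary and \texorpdfstring{$N$}{N}-Way Constructions}

The separators of \cite{CRZ26} differ from the orbit laws in having a smallest
atom. Their proofs are in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:binary}
For integers $n,B\ge3$, take the nodes $x_0=1$, $x_1=B$, and
$x_j=(nB)^{B^{j-2}}$ for $j\ge2$. One can choose $W\ge n$ and weights $w_j$ of
sign $(-1)^j$, with $|w_j|\le8(nB)^2/x_j^2$ for all $j\ge0$, so that
\[
\nu(\{x_j\})=w_j/W\quad(j\text{ even}),\qquad
\mu(\{x_j\})=|w_j|/W\quad(j\text{ odd})
\]
define moment-equivalent probability distributions on the even and odd nodes,
with all moments finite. Their masses $p_j=\nu(\{x_j\})$ and $q_j=\mu(\{x_j\})$
satisfy
\[
p_0\ge1-\frac2n,\qquad q_1\ge1-\frac1{n^2B^2},\qquad p_2\ge\frac1{4n}.
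\]
\end{theorem}

\begin{theorem}\label{thm:nway}
For integers $B,N\ge2$, expand
\[
G(x):=\prod_{m\ge0}\sum_{u=0}^{N-1}(xB^{-m})^u=\sum_{j\ge0}w_jx^j.
\]
For some $W\in[1,4)$ and each $h\in\{0,\dots,N-1\}$, the masses $w_j/W$ at the
points $B^j$ with $j\equiv h\pmod N$ form a probability distribution $\mu_h$.
These $N$ distributions are moment-equivalent, with all moments finite.

For $j=L(N-1)+c$ with $0\le c\le N-2$, put $e(j):=(N-1)L(L-1)/2+Lc$. Then
$B^{-e(j)}\le w_j\le2^jB^{-e(j)}$. Also $j-e(j)\le N-1$, and equality holds
exactly when $N-1\le j\le2N-2$.
\end{theorem}

\section{Quantile Ambiguity: Risk Measures and Newsvendor}\label{sec:quantile}

Fix $\beta\in(0,1)$ and $B>1$, and put $\delta:=\min\{\beta,1-\beta\}/2$. By
Corollary~\ref{cor:point} with $b$ large, $\nu=\eta_1$ and $\mu=\eta_B$ are
moment-equivalent and satisfy
\begin{equation}\label{eq:pair}
\nu(\{1\})\ge1-\delta,\qquad\mu(\{B\})\ge1-\delta.
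\end{equation}

\begin{corollary}\label{cor:quantile}
These distributions have $Q_\nu(\beta)=1$ and $Q_\mu(\beta)=B$.
\end{corollary}

\begin{proof}
Each has mass at most $\delta<\beta$ strictly below its heavy atom, and at least
$1-\delta>\beta$ at it.
\end{proof}

Thus a capacity that meets service level $\beta$ under both laws is at least $B$
times what $\nu$ needs. For the pair in Theorem~\ref{thm:binary}, the heavy
atoms are also the smallest ones. Its quantile functions therefore equal $1$ and
$B$ throughout $(0,1-2/n]$, and so do its Value-at-Risk and lower-tail average
quantiles.

\begin{theorem}\label{thm:news}
Let $\varepsilon\in(0,1)$ and $B\ge4/(\varepsilon(1-\beta))$, and let $\mu,\nu$
be any pair satisfying \eqref{eq:pair}. For every randomized order $\lambda$,
some $\psi\in\{\mu,\nu\}$ has
$\Profit_\psi(\lambda)/\Profit_\psi^*<\varepsilon$.
\end{theorem}

\begin{proof}
Ordering the heavy atom shows that $\Profit_\nu^*\ge\beta-\delta>0$ and
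$\Profit_\mu^*\ge(\beta-\delta)B\ge\beta B/2$. Let $\bar q$ be the mean of
$\lambda$. Since $\E_\nu[\min\{D,q\}]\le1+\delta q$ and $\min\{D,q\}\le q$,
\[
\Profit_\nu(\lambda)\le1-\tfrac12(1-\beta)\bar q,\qquad
\Profit_\mu(\lambda)\le\beta\bar q.
\]
If $\bar q\ge2/(1-\beta)$, the profit under $\nu$ is at most $0$. Otherwise the
ratio under $\mu$ is at most $2\bar q/B<\varepsilon$.
\end{proof}

The version in \cite{CRZ26} takes $\beta\ge1/2$ and the binary separator with
$n>2B$. It is a special case, because then $2/n<\delta$.

\section{Threshold Ambiguity: Posted Prices}\label{sec:revenue}

Fix an integer $N\ge3$. Take $b=N^{N+1}$, and for $h=1,\dots,N$ let $y_h=N^h$
and $\psi_h=\gamma_{y_h}$. These laws are moment-equivalent, and
$\delta_{y_h}\le2/N$. The atom $y_h$ has mass $(1-\delta_{y_h})/y_h$, and all
other atoms together contribute at most $\delta_{y_h}$ to the revenue of any
price. Hence
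\begin{equation}\label{eq:rev}
\Rev_{\psi_h}^*\ge1-\frac2N,\qquad
\Rev_{\psi_h}(v)\le\frac v{y_h}\,\ind{v\le y_h}+\frac2N\quad(v>0).
\end{equation}
The ratios in the next two theorems fall below any given $\varepsilon>0$ once
$N$ is large.

\begin{theorem}\label{thm:det}
For every price $v$, some $h\in\{1,2\}$ has
$\Rev_{\psi_h}(v)/\Rev_{\psi_h}^*\le3/(N-2)$.
\end{theorem}

\begin{proof}
In \eqref{eq:rev} take $h=2$ if $v\le y_1$, and $h=1$ otherwise. The revenue is
at most $3/N$.
\end{proof}

\begin{theorem}\label{thm:rand}
For every randomized price $\lambda$, some $h\in\{1,\dots,N\}$ has
$\Rev_{\psi_h}(\lambda)/\Rev_{\psi_h}^*\le4/(N-2)$.
\end{theorem}

\begin{proof}
By \eqref{eq:geo} and \eqref{eq:rev}, $\sum_h\Rev_{\psi_h}(v)\le4$ for every
$v$. Integrating against $\lambda$ shows that some $h$ has
$\Rev_{\psi_h}(\lambda)\le4/N$.
\end{proof}

\section{Selection Ambiguity: Secretary Success}\label{sec:secretary}

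We first show that an unknown scale makes numerical values useless. We then use
Corollary~\ref{cor:point} to keep the moments from revealing the scale.

\begin{lemma}\label{lem:scale}
Let $U_1,\dots,U_m$ be uniform on $(0,1)$ and let $\log\theta$ be uniform on
$[0,L]$, all independent. A randomized stopping rule that observes
$Y_t=\theta U_t$ for $t=1,\dots,m$ selects the maximum with probability at most
$s_m+1/L$.
\end{lemma}

\begin{proof}
Given $U$, replacing $\theta$ by $\theta/U_1$ translates the uniform law of
$\log\theta$ by $|\log U_1|$. The total-variation cost is at most
$\E|\log U_1|/L=1/L$. So it suffices to prove the bound $s_m$ for a rule that
observes $\theta U_t/U_1$.

Let $\mathcal F_t$ be generated by the seed, $\theta$, and the ratios $U_i/U_1$
for $i\le t$. Put $M_t=\max_{i\le t}U_i$. Given $M_t$, the vector
$(U_i/M_t)_{i\le t}$ has a $1$ in a uniformly random position and independent
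uniform entries elsewhere, whatever the value of $M_t$. Hence $\mathcal F_t$ is
independent of $(M_t,U_{t+1},\dots,U_m)$, and
\[
\P(U_t\text{ is a record}\mid\mathcal F_{t-1})=\frac1t,\qquad
\P(M_t=M_m\mid\mathcal F_t)=\frac tm.
\]
Accepting item $t$ thus succeeds with conditional probability $t/m$ if it is a
record, and $0$ if not. By backward induction, a rule that has rejected $t$
items succeeds with probability at most $V_t$ given $\mathcal F_t$, where
\[
V_m=0,\qquad
V_{t-1}=\frac1t\max\Bigl\{\frac tm,V_t\Bigr\}+\Bigl(1-\frac1t\Bigr)V_t.
\]
Since $V_t$ is nonincreasing in $t$, we have $t/m\ge V_t$ exactly from some time
$r$ onward. The recursion therefore computes the success probability of the
cutoff rule at $r$, so $V_0\le s_m$.
\end{proof}

\begin{theorem}\label{thm:sec}
For each $m\ge1$, the robust value equals $s_m$ in the independent model and in
the i.i.d.\ model.
\end{theorem}

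\begin{proof}
The best cutoff rule, with ties broken at random, guarantees $s_m$ on every
instance. It remains to prove the upper bound in the i.i.d.\ model.

Fix $L>0$ and take $\theta$ and $Y$ from Lemma~\ref{lem:scale}. Given these,
draw $X_t\sim\eta_{Y_t}$ independently. Conditional on $\theta$ alone, the $X_t$
are i.i.d.\ with law $\psi_\theta=\int_0^1\eta_{\theta u}\,du$. By
Corollary~\ref{cor:point}, every $\psi_\theta$ has moments $b^{k^2/2}$, and
\[
\P(X\ne Y)\le m\,\E\min\Bigl\{1,\frac{Y_1+1/Y_1}{\sqrt b}\Bigr\}.
\]
The right side tends to $0$ as $b\to\infty$ by bounded convergence. Fix $b$ so
that it is at most $1/L$.

Give these moments to any policy. For i.i.d.\ values, the order of the labels is
independent of the sequence of observed values, so it can be treated as part of
the seed. The policy is then a stopping rule that does not depend on $\theta$.
It succeeds with probability at most $s_m+1/L$ on $Y$, hence at most $s_m+2/L$
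on $X$. The latter bound must hold on $\psi_\theta$ for some $\theta$. Let
$L\to\infty$.
\end{proof}

\section{Order-Statistic Ambiguity: Prophet Bounds}\label{sec:prophet}

\begin{theorem}\label{thm:prophet}
For integers $r\ge1$ and $m\ge\max\{256,r^2\}$,
\[
\frac1{3+\log(2m)}\le\rho_{m,r}\le\frac{60(4r)^r}{\log m}.
\]
More generally, suppose a moment-based policy accepts up to $k\ge1$ values and
earns their sum. On some instance with $\E[Z_{(r)}]>0$, its expected reward is
at most $60k(4r)^r\,\E[Z_{(r)}]/\log m$.
\end{theorem}

The case $k=r$ is the $r$-selection result of \cite{CRZ26}. Since
$Z_{(r)}\le Z_{(1)}$, the lower bound follows from the next proposition.

\begin{proposition}\label{prop:lower}
A policy that uses only the means earns at least $\E[Z_{(1)}]/(3+\log(2m))$.
\end{proposition}

\begin{proof}
Let $a=\max_i\E[Z_i]$ and $A=\sum_i\E[Z_i]\le ma$, and assume $a>0$. Let $R(v)$
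be the expected reward from accepting the first value that is at least $v$. Then
$R(v)\ge v\,\P(Z_{(1)}\ge v)$. By Markov's inequality, the rule with threshold
$2A$ reaches each item with probability at least $1/2$, independently of that
item's value. So $2R(2A)\ge\sum_i\E[Z_i\ind{Z_i\ge2A}]$, and
\[
\E[Z_{(1)}]=\int_0^\infty\P(Z_{(1)}\ge v)\,dv
\le a+\int_a^{2A}R(v)\,\frac{dv}v+2R(2A).
\]
Accepting the item with the largest mean earns $a$. The right side is therefore
a nonnegative combination of rewards of policies that use only the means. Its
total weight is at most $3+\log(2m)$. Choose a policy at random in proportion to
these weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
We prove the statement for general $k$. Let $n=\lceil\sqrt m\rceil$ and $b=m^2$,
so that $\delta_y\le2/n\le1/2$ for $n\le y\le m$. For $T\le m$, the instance
$\mathcal I_T$ has independent values $Z_i\sim\gamma_{y_i}$, where $y_i=i$ if
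$n<i\le T$ and $y_i=n$ otherwise. All these instances disclose the same moments.

Fix a policy and let $a_i$ be the probability that it accepts item $i$ on
$\mathcal I_m$. Then $\sum_ia_i\le k$. For $i\le T$ this probability is the same
on $\mathcal I_T$, because the first $T$ values have the same law. On
$\mathcal I_T$ we have
\[
Z_i\le n+i\,\ind{i\le T}+Z_i\ind{Z_i\ne y_i},
\]
and the last terms have total expectation at most $2m/n\le2n$. The expected
reward on $\mathcal I_T$ therefore satisfies
$\ALG_T\le(k+2)n+\sum_{i\le T}i\,a_i$. Let $T$ range over $2n,4n,\dots,2^Jn$,
where $J=\lfloor\log_2(m/n)\rfloor$. By \eqref{eq:geo},
\[
\sum_T\frac{\ALG_T}T\le(k+2)+2k\le5k.
\]
Fix one such $T$ with $\ALG_T\le5kT/J$.

On $\mathcal I_T$, each $Z_i$ with $T/2<i\le T$ equals $i$ with probability
$(1-\delta_i)/i\ge1/(2T)$. Comparing with a binomial variable, and using
$T/2\ge n\ge r$ and $\binom sr\ge(s/r)^r$, we obtain
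\[
\P\Bigl(Z_{(r)}>\frac T2\Bigr)
\ge\binom{T/2}{r}\frac1{(2T)^r}\Bigl(1-\frac1{2T}\Bigr)^{T/2}
\ge\frac1{2(4r)^r}.
\]
Thus $\E[Z_{(r)}]\ge T/(4(4r)^r)$ and $\ALG_T\le20k(4r)^r\,\E[Z_{(r)}]/J$.
Finally, $J\ge\frac12\log_2m-2\ge\frac13\log m$ for $m\ge256$.
\end{proof}

\section{Proofs of the Separators}\label{sec:proofs}

\subsection{Proof of the Binary Separator}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
\emph{Moments.} For $j\le K$ put
\[
a_{j,K}:=x_j\prod_{0\le i\le K,\ i\ne j}(1-x_j/x_i)^{-1},
\]
and put $a_{j,K}:=0$ for $j>K$. The product is the value at $0$ of the $j$-th
Lagrange basis polynomial for $x_0,\dots,x_K$. Interpolating $x^{s+1}$ therefore
gives $\sum_ja_{j,K}x_j^s=0$ for $0\le s<K$.

The nodes satisfy $x_{i+1}\ge3x_i$. So the numbers $1-x_j/x_i$ with $i>j$ lie in
$(0,1)$ and have product at least $1-\sum_{l\ge1}3^{-l}=1/2$. Those with $i<j$
are negative, with absolute value at least $2x_j/(3x_i)>1$. Hence
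$a_j:=\lim_Ka_{j,K}$ exists and has sign $(-1)^j$, and $a_0\ge1$. Keeping only
the first $d$ negative factors gives, for all $K$,
\begin{equation}\label{eq:decay}
|a_{j,K}|\le2\,(3/2)^d\,x_0\cdots x_{d-1}\;x_j^{1-d}\qquad(j\ge d).
\end{equation}
With $d=s+2$, this bounds $|a_{j,K}|x_j^s$ by a constant times $1/x_j$, which is
summable. By dominated convergence, $\sum_ja_jx_j^s$ converges absolutely to $0$
for every $s\ge0$. Set
\[
A:=\sum_{j\text{ even}}a_j=\sum_{j\text{ odd}}|a_j|\ge1,\qquad
W:=n,\qquad w_j:=na_j/A.
\]
Then $\nu$ and $\mu$ are probability distributions with equal finite moments.

\emph{Atoms.} With $d=3$, \eqref{eq:decay} gives $|w_j|\le7(nB)^2/x_j^2$ for
$j\ge3$. Since $x_3\ge(nB)^3$, these nodes contribute at most
\[
\sum_{j\ge3}\frac{x_j|w_j|}{W}\le7nB^2\cdot\frac3{2x_3}\le\frac12
\]
to either mean. In particular $1-q_1\le1/(2x_3)\le1/(nB)^2$. Computing the
common mean $M$ under $\mu$ and under $\nu$ gives
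\[
B\le M\le B+\tfrac12,\qquad 1+(nB-1)(1-p_0)\le M\le1+nBp_2+\tfrac12.
\]
Therefore
\[
1-p_0\le\frac{B-1/2}{nB-1}\le\frac1n,\qquad
p_2\ge\frac{B-3/2}{nB}\ge\frac1{2n},
\]
which is slightly more than claimed. Lastly, $|w_0|,|w_1|\le n$ and
$w_2=np_2\le n(1-p_0)\le1$, so $|w_j|\le8(nB)^2/x_j^2$ holds for $j\le2$ too.
\end{proof}

\subsection{Proof of the \texorpdfstring{$N$}{N}-Way Separator}

\begin{proof}[Proof of Theorem~\ref{thm:nway}]
\emph{Moments.} For $x>0$ the factors of $G(x)$ are $1+O(B^{-m})$, so the product
is finite. Its expansion has nonnegative terms. There is one for each finitely
supported sequence of digits $u_m\in\{0,\dots,N-1\}$, namely
$x^jB^{-\sum_mmu_m}$ with $j=\sum_mu_m$.

At $x=B^k$, for an integer $k\ge0$, this term equals $\prod_mB^{(k-m)u_m}$, which
does not depend on $u_k$. Replacing $u_k$ by $u_k+1\bmod N$ is thus a bijection
that preserves each term and advances $j$ by one modulo $N$. Consequently
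\[
\sum_{j\equiv h\ (\mathrm{mod}\ N)}w_jB^{kj}=\frac{G(B^k)}N
\qquad\text{for every }h.
\]
With $W:=G(1)/N$, the $\mu_h$ are therefore probability distributions with equal
finite moments. Moreover $W=\prod_{m\ge1}\sum_{u<N}B^{-mu}\ge1$, and
\[
\frac1W\ge\prod_{m\ge1}(1-2^{-m})
\ge\frac12\cdot\frac34\cdot\Bigl(1-\sum_{m\ge3}2^{-m}\Bigr)>\frac14.
\]

\emph{Coefficients.} Encode a digit sequence of sum $j$ as the list
$t_1\le\dots\le t_j$ in which each $m$ occurs $u_m$ times. It contributes
$B^{-\sum_it_i}$ to $w_j$. No entry occurs more than $N-1$ times, so
$t_i\ge t_i^*:=\lfloor(i-1)/(N-1)\rfloor$. The list $t_1^*,\dots,t_j^*$ itself
occurs, and its sum is $e(j)$. Keeping only this list, or summing freely over
all $t_i\ge t_i^*$, gives
\[
B^{-e(j)}\le w_j\le B^{-e(j)}(1-1/B)^{-j}\le2^jB^{-e(j)}.
\]
Finally, $j-e(j)=\sum_{i\le j}(1-t_i^*)$. The sequence $1-t_i^*$ begins with
$N-1$ ones, continues with $N-1$ zeros, and is negative afterwards. So its
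partial sums are at most $N-1$, with equality exactly for $N-1\le j\le2N-2$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Each of the four lower bounds combines Lemma~\ref{lem:orbit} with an argument
about an unknown scale. The hard instances lie in a single lognormal moment
class, whose parameter depends only on the problem data and the desired
accuracy. The orbit laws have atoms arbitrarily close to zero, so they do not
give exact values for lower-tail average quantiles. That is the only place in
the applications where we needed a separator.

\end{document}
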